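\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Y}{\mathcal{Y}_{\id}}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wc}{W^{\mathrm{cpl}}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\delta_\tau}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dS}{\di\mathcal{H}^{d-1}}
\newcommand{\intQ}{\int_I\int_\Omega}
\newcommand{\weakly}{\rightharpoonup}
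\newcommand{\ov}[1]{\overline{#1}_\tau}
\newcommand{\un}[1]{\underline{#1}_\tau}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{A short existence proof in thermo-elastodynamics of nonlinearly viscous solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Almi, Badal, Friedrich, and Schwarzacher on the existence and regularity of weak solutions for large-strain Kelvin--Voigt solids with inertia and heat conduction. The original argument passes through three nested approximations, one of which is a sixth-order regularization. We use a single time discretization, with two convex minimization problems per step. The energy which the mechanical step dissipates numerically is handed to the thermal step as a heat source. The discrete solutions then obey the local balance of total energy up to an error of the order of the time step, and one passage to the limit finishes the proof. Neither a chain rule for the mechanical energy nor strong convergence of the strain rates is needed. The proof also applies to all initial data of finite energy.
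\end{abstract}

\maketitle

\section{Introduction}

A viscous solid turns mechanical energy into heat, and the resulting heat source is in general no better than integrable. Beyond the one-dimensional theory of {\sc Dafermos} \cite{Daf}, existence results in thermoviscoelasticity therefore tend to rely on the estimates of {\sc Boccardo and Gallou\"et} \cite{BG} for parabolic equations with $L^1$-data. At large strains, frame indifference and the constraint $\det\nabla y>0$ are further obstacles. For nonsimple materials \cite{Tou}, they were overcome in the quasi-static case by {\sc Mielke and Roub\'\i\v cek} \cite{MR}, see also \cite{BFK,BFHKM}, and in the isothermal dynamic case by {\sc Bene\v sov\'a, Kampschulte, and Schwarzacher} \cite{BKS}.

Inertia and heat conduction were treated together by {\sc Almi, Badal, Friedrich, and Schwarzacher} \cite{ABFS}. In their model, the deformation $y$ and the temperature $\theta$ solve
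\begin{subequations}\label{strong}
\begin{align}
\rho\,\partial^2_{tt}y-\diver\big(\partial_FW(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y,\theta)\big)+\Delta\big(DH(\Delta y)\big)&=f,\label{strong-mech}\\
\partial_tw-\diver\big(\K(\nabla y,\theta)\nabla\theta\big)-\partial_F\Wc(\nabla y,\theta):\partial_t\nabla y&=\xi(\nabla y,\partial_t\nabla y,\theta)\label{strong-heat}
\end{align}
\end{subequations}
in $[0,T]\times\Omega$. Here $W=\Wel+\Wc$ is the free energy, $H$ is a strain-gradient potential of $p$-growth, $R$ is the dissipation potential, $\xi=2R$, and $w=\Win(\nabla y,\theta)$ is the thermal part of the internal energy. The main result of that paper, \cite[Theorem~2.5]{ABFS}, provides global weak solutions with $y\in L^2(0,T;H^3)$. In their solution concept, \eqref{strong-heat} is replaced by the local balance of total energy, as is also done for heat-conducting fluids \cite{BFM}.

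The proof in \cite{ABFS}, to our knowledge the only one so far, involves a time step $\tau$, a time delay $h$ in the acceleration, and a viscosity $-\varepsilon\Delta^3\partial_ty$, which are removed one after the other. In the first two limits, the term $\xi$ is identified by strong convergence of the strain rates, and this rests on a mechanical energy equality. The $\varepsilon$-term is there to make that equality available. Its removal requires a regularity theory for the sixth-order problem, with quantified blow-up in $\varepsilon$. The purpose of this article is to prove the same theorem with the parameter $\tau$ alone, see Theorem~\ref{thm:main}.

The idea can be seen on the simplified system
\[
\rho\,\partial^2_{tt}y-\Delta\partial_ty+\Delta\big(DH(\Delta y)\big)=0,\qquad \partial_t\theta-\Delta\theta=|\nabla\partial_ty|^2 .
\]
Let $\dd$ be the backward difference quotient. We discretize the first equation by the implicit Euler method and multiply it by the velocity $v^k=\dd y^k$. This is legitimate, as $v^k$ has the spatial regularity of the deformations. The outcome is
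\[
\dd\Big(\frac\rho2|v^k|^2+H(\Delta y^k)\Big)+|\nabla v^k|^2+\mu^k=\text{a divergence},
\]
where the numerical dissipation $\mu^k$ is pointwise nonnegative by convexity. We do not know whether it vanishes as $\tau\to0$, and we do not need to. We define the temperature by
\[
\dd\theta^k-\Delta\theta^k=|\nabla v^k|^2+\mu^k .
\]
The additional source is nonnegative and bounded in $L^1$, and the estimates for the temperature use nothing else. In the sum of the two identities, both $|\nabla v^k|^2$ and $\mu^k$ cancel. What remains is a discrete local balance of total energy. It is linear in $\nabla v^k$, so that weak convergence of the strain rates suffices.

Two more observations keep the proof short. First, the discrete force balance is a Poisson equation for $DH(\Delta y^k)$ with datum in $H^{-1}$. Hence $\Delta y^k\in H^1_0$, and $\Delta y^k$ is a test function without any regularization. Second, we treat the nonconvex stress $\partial_FW$ explicitly, which makes the mechanical step convex and unconstrained. Since $\nabla y^k-\nabla y^{k-1}$ turns out to be uniformly small, the determinant stays positive, the temperature stays nonnegative, and the error in the energy balance is a Taylor remainder.

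Several ingredients are borrowed. Compensating numerical dissipation by a source in the internal energy equation is a device from the numerical analysis of the Euler equations. {\sc Herbin, Kheriji, and Latch\'e} \cite{HKL} use it to obtain consistency with the total energy balance. A related correction of the entropy appears in the recent variational scheme of {\sc Koumatos, Tzavaras, and Vikelis} \cite{KTV} for adiabatic thermoelasticity with convex energy. {\sc \v Ce\v s\'\i k and Schwarzacher} \cite{CS} showed, in the isothermal case, that the scheme of \cite{BKS} is stable for $h=\tau$. The alternation of mechanical and thermal steps, the form of the thermal functional, and the adaptation of \cite{BG} to the variable $w$ come from \cite{MR,BFK}. The solution concept and the test with $\Delta y$ are due to \cite{ABFS}. Our contribution is a scheme in which these ideas combine to give the theorem in one limit. No result of these papers is used: apart from textbook material, we rely only on the two standard facts stated in Subsection~\ref{sec:notation}. The $\varepsilon$-regularized system, which is the intermediate stage in \cite{ABFS}, does not occur here.

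Section~\ref{sec:model} contains the assumptions and the theorem. In Section~\ref{sec:scheme} we construct and estimate the discrete solutions, and in Section~\ref{sec:limit} we let $\tau\to0$. The appendix concerns a misprint in the statement of the original theorem and is not part of the proof.

\section{The model and main result}\label{sec:model}

\subsection{Notation and two standard facts}\label{sec:notation}
Let $d\in\{2,3\}$, and let $p\in(2,\infty)$ if $d=2$ and $p\in(3,6)$ if $d=3$. Let $\Omega\subset\R^d$ be a bounded open set of class $C^3$. The embeddings $H^1(\Omega)\subset L^p(\Omega)$ and $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ are then compact. We fix $T>0$, $\rho>0$, $\kappa\ge0$, and put $I\coloneqq[0,T]$, $Q\coloneqq I\times\Omega$, $p'\coloneqq p/(p-1)$. Function spaces are taken over $\Omega$ unless indicated otherwise, their target spaces are mostly omitted, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. A subscript $+$ selects the nonnegative elements. We write $GL^+(d)$ for the matrices with positive determinant, and
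\[
X\coloneqq W^{2,p}(\Omega;\R^d)\cap W^{1,p}_0(\Omega;\R^d),\qquad \Y\coloneqq\{y\in\id+X\colon\det\nabla y>0\text{ in }\Omega\}.
\]
We use the following results.
\begin{enumerate}[label=(F.\arabic*)]
\item\label{F1} \emph{The Dirichlet Laplacian} \cite[Theorems 8.13 and 9.15, Lemma 9.17]{GT}. The map $\Delta\colon X\to L^p$ is an isomorphism. If $u\in X$ and $\Delta u\in H^1$, then $\|u\|_{H^3}\le C\|\Delta u\|_{H^1}$.
\item\label{F2} \emph{The Aubin--Lions lemma for step functions} \cite[Theorem 1]{DJ}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact and the second continuous, and let $1\le s<\infty$. For $\tau=T/N$, let $u_\tau$ take the value $u^k_\tau$ on $((k-1)\tau,k\tau]$, $1\le k\le N$. If $\|u_\tau\|_{L^s(I;B_0)}+\sum_{k=2}^N\|u^k_\tau-u^{k-1}_\tau\|_{B_1}$ is bounded as $N\to\infty$, then $(u_\tau)$ is relatively compact in $L^s(I;B)$.
\end{enumerate}

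\subsection{Energies and potentials}\label{sec:setting}
The constitutive assumptions are those of \cite{ABFS}. Let $C_0\ge1$ be a constant.

\smallskip\noindent\textbf{Mechanical energy:} The elastic potential $\Wel\colon GL^+(d)\to\R_+$ satisfies
\begin{enumerate}[label=(W.\arabic*)]
\item $\Wel$ is of class $C^2$;
\item $\Wel(SF)=\Wel(F)$ for $S\in SO(d)$;
\item\label{W3} $\Wel(F)\ge C_0^{-1}\big(|F|^2+(\det F)^{-q}\big)-C_0$ with an exponent $q\ge pd/(p-d)$.
\end{enumerate}
The strain-gradient potential and its derivative are given, for $u\in\R^d$, by
\[
H(u)\coloneqq\int_0^{|u|}a(s)\,s\di s,\qquad DH(u)=a(|u|)\,u,\qquad\text{where }a(s)\coloneqq\max\{2,ps^{p-2}\}.
\]
We have $|u|^p\le H(u)\le|u|^2+|u|^p$. As $H-|\cdot|^2$ is convex, $DH$ is a bijection of $\R^d$ with a Lipschitz inverse. The mechanical energy of $y\in\Y$ is $\M(y)\coloneqq\int_\Omega\Wel(\nabla y)+H(\Delta y)\di x$.

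\smallskip\noindent\textbf{Coupling energy and thermal energy:} The potential $\Wc\colon GL^+(d)\times\R_+\to\R$ satisfies
\begin{enumerate}[label=(C.\arabic*)]
\item $\Wc$ is continuous, and of class $C^2$ where $\theta>0$;
\item $\Wc(SF,\theta)=\Wc(F,\theta)$ for $S\in SO(d)$;
\item\label{C3} $\Wc(F,0)=0$;
\item\label{C4} $|\Wc(F,\theta)-\Wc(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|$;
\item\label{C5} $|\partial^2_{FF}\Wc|\le C_0$, $\ |\partial^2_{F\theta}\Wc|\le C_0\frac{1+|F|}{\max\{\theta,1\}}$, and $C_0^{-1}\le-\theta\,\partial^2_{\theta\theta}\Wc\le C_0$ for $\theta>0$.
\end{enumerate}
We set $W\coloneqq\Wel+\Wc$ and $\Win\coloneqq\Wc-\theta\,\partial_\theta\Wc$. By \ref{C3} and \ref{C5}, both $\partial_F\Wc$ and $\Win$ extend continuously by zero to $\theta=0$, and
\begin{equation}\label{Win}
C_0^{-1}\le\partial_\theta\Win\le C_0,\qquad C_0^{-1}\theta\le\Win(F,\theta)\le C_0\theta .
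\end{equation}

\smallskip\noindent\textbf{Dissipation potential:} With $\dot{\mathbf C}\coloneqq\dot F^TF+F^T\dot F$, we assume
\begin{enumerate}[label=(D.\arabic*)]
\item $R(F,\dot F,\theta)=\frac12\dot{\mathbf C}:\mathbb D(F^TF,\theta)\dot{\mathbf C}$, where the fourth-order tensor $\mathbb D$ is continuous on $\R^{d\times d}_{\rm sym}\times\R_+$ and $\mathbb D_{ijkl}=\mathbb D_{jikl}=\mathbb D_{klij}$;
\item\label{D2} $C_0^{-1}|Z|^2\le Z:\mathbb D Z\le C_0|Z|^2$ for all $Z\in\R^{d\times d}_{\rm sym}$.
\end{enumerate}
The dissipation rate is $\xi\coloneqq\partial_{\dot F}R:\dot F=2R$.

\smallskip\noindent\textbf{Heat conductivity:} We set $\K(F,\theta)\coloneqq\det(F)F^{-1}\mathbb K(\theta)F^{-T}$, where $\mathbb K\colon\R_+\to\R^{d\times d}_{\rm sym}$ is continuous and has its eigenvalues in $[C_0^{-1},C_0]$.

\smallskip
Let $G\subset GL^+(d)$ be compact. On $G\times\R_+$, the functions $\partial_FW$ and $\K$, as well as the coefficients of the linear map $\dot F\mapsto\partial_{\dot F}R$, are continuous and bounded, and $\K$ is uniformly positive definite. Moreover, \ref{C3}--\ref{C5} give
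\begin{equation}\label{cpl}
|\partial_F\Wc(F,\theta)|\le C_G\,\theta,\qquad|\partial_F\Win(F,\theta)|\le C_G\qquad\text{for }F\in G,\ \theta>0 .
\end{equation}

\subsection{Existence of weak solutions}
System \eqref{strong} is supplemented by the initial values $(y,\partial_ty,\theta)(0)=(y_0,y_0',\theta_0)$ and by the conditions
\[
y=\id,\qquad DH(\Delta y)=0,\qquad\K(\nabla y,\theta)\nabla\theta\cdot\nu=\kappa(\theta_\flat-\theta)\qquad\text{on }I\times\partial\Omega .
\]
We abbreviate the stress, the hyperstress, and the density of total energy by
\begin{equation}\label{sme}
\begin{gathered}
\sigma\coloneqq\partial_FW(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y,\theta),\qquad m\coloneqq DH(\Delta y),\\
e\coloneqq\frac\rho2|\partial_ty|^2+H(\Delta y)+\Wel(\nabla y)+\Win(\nabla y,\theta),
\end{gathered}
\end{equation}
and we let $e_0$ be the last expression evaluated at $(y_0,y_0',\theta_0)$. The following is \cite[Definition~2.4]{ABFS}, with the condition $y(0)=y_0$ and the integrability of $\nabla m$ made explicit.

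\begin{definition}[Weak solutions]\label{def:weak}
A pair $y\in L^\infty(I;\Y)\cap H^1(I;H^1)$, $\theta\in L^1(I;W^{1,1}_+)$ with $y(0)=y_0$ and $m\in L^2(I;W^{1,p'})$ is a \emph{weak solution} if
\begin{equation}\label{weak-mech}
\intQ\sigma:\nabla z+m\cdot\Delta z-\rho\,\partial_ty\cdot\partial_tz\di x\di t=\intQ f\cdot z\di x\di t+\rho\int_\Omega y_0'\cdot z(0)\di x
\end{equation}
for all $z\in C^\infty(I\times\overline\Omega;\R^d)$ which vanish on $I\times\partial\Omega$ and at $t=T$, and if
\begin{equation}\label{weak-heat}
\begin{aligned}
&\intQ\K(\nabla y,\theta)\nabla\theta\cdot\nabla\varphi-e\,\partial_t\varphi\di x\di t+\kappa\int_I\int_{\partial\Omega}(\theta-\theta_\flat)\varphi\dS\di t\\
&\quad+\intQ(\sigma-2\nabla m):(\partial_ty\otimes\nabla\varphi)-m\cdot\partial_ty\,\Delta\varphi\di x\di t=\intQ f\cdot\partial_ty\,\varphi\di x\di t+\int_\Omega e_0\,\varphi(0)\di x
\end{aligned}
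\end{equation}
for all $\varphi\in C^\infty(I\times\overline\Omega)$ with $\varphi(T)=0$.
\end{definition}

For $\varphi$ independent of $x$, \eqref{weak-heat} reduces to the global balance of total energy.

\begin{theorem}[Existence and regularity of weak solutions]\label{thm:main}
Let the assumptions of Subsections~\ref{sec:notation} and~\ref{sec:setting} hold. Let $y_0\in\Y$ with $\M(y_0)<\infty$, $y_0'\in L^2(\Omega;\R^d)$, $\theta_0\in L^1_+(\Omega)$, $f\in L^2(Q;\R^d)$, and $\theta_\flat\in L^1(I;L^2_+(\partial\Omega))$. Then there is a weak solution $(y,\theta)$ such that
\begin{equation}\label{reg}
y\in L^2(I;H^3),\qquad(1+|\Delta y|)^{\frac{p-2}2}|\nabla\Delta y|\in L^2(Q),\qquad DH(\Delta y)\in L^2(I;W^{1,p'}_0).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 2.5]{ABFS}}]\label{rem:comparison}
The original theorem has stronger hypotheses: $\partial\Omega\in C^5$, $y_0'\in H^1_0$, $\theta_0\in L^2_+$, and $f,\theta_\flat$ of class $W^{1,1}$ in time. The condition $\M(y_0)<\infty$ is implicit there, since \eqref{weak-heat} contains the integral of $e_0$. In the arXiv version, the second property in \eqref{reg} is printed with $|\nabla\Delta y|^2$ in place of $|\nabla\Delta y|$. This is a misprint. The estimate proved in \cite[Lemma~3.12]{ABFS} is the one in \eqref{reg}, and the version with the square fails for some admissible data, see Appendix~\ref{app}.
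\end{remark}

\section{Minimizing movements with numerical heating}\label{sec:scheme}

We begin with two known properties of deformations of bounded energy: the determinant bound of Healey and Kr\"omer \cite{HK}, and a generalized Korn inequality, cf.\ \cite{Pom,MR}. With Dirichlet data on the whole boundary, the latter reduces to the classical one by global invertibility, as in \cite{Bal}. We include the short proofs.

\begin{lemma}[Sublevels of $\M$]\label{lem:sub}
For every $M>0$ there are a compact set $G_M\subset GL^+(d)$ and $c_M>0$ with the following property. If $y\in\Y$ and $\M(y)\le M$, then $\nabla y$ takes its values in $G_M$, and
\begin{equation}\label{korn}
\int_\Omega\xi(\nabla y,\nabla v,\theta)\di x\ge c_M\|v\|_{H^1}^2\qquad\text{for all }v\in H^1_0(\Omega;\R^d),\ \theta\in L^1_+(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By \ref{F1} and Morrey's embedding, $\|y\|_{C^{1,\alpha}}\le C_M$ with $\alpha=1-d/p$. For $x_0\in\Omega$, \ref{W3} and the uniform cone property of $\Omega$ yield
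\[
C_M\ge\int_\Omega(\det\nabla y)^{-q}\di x\ge c\int_0^{r_0}\big(\det\nabla y(x_0)+C_Mr^\alpha\big)^{-q}r^{d-1}\di r .
\]
Since $\alpha q\ge d$, the last integral tends to infinity as $\det\nabla y(x_0)\to0$. Thus $\det\nabla y$ has a positive lower bound depending only on $M$, and this gives $G_M$.

As $y=\id$ on $\partial\Omega$, the maps $y$ and $\id$ have the same Brouwer degree. As $\det\nabla y>0$, it follows that each point of $\Omega$ has exactly one preimage and that no point outside $\overline\Omega$ has any. The set $y(\Omega)$ is open, so $y$ is a $C^1$-diffeomorphism of $\Omega$ onto itself. For $v\in C_c^\infty(\Omega;\R^d)$, put $u\coloneqq v\circ y^{-1}\in C^1_c(\Omega;\R^d)$ and $F\coloneqq\nabla y$. Then
\[
\nabla v=(\nabla u\circ y)F,\qquad\nabla v^TF+F^T\nabla v=F^T\big((\nabla u^T+\nabla u)\circ y\big)F .
\]
Now \ref{D2}, a change of variables, and Korn's first inequality $\|\nabla u^T+\nabla u\|_2^2\ge2\|\nabla u\|_2^2$ bound the left-hand side of \eqref{korn} from below by $c_M\|\nabla v\|_2^2$. Poincar\'e's inequality and density conclude the proof.
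\end{proof}

\subsection{The staggered scheme and its energy balance}
Let $N\in\N$, $\tau\coloneqq T/N$, $t_k\coloneqq k\tau$, and $\dd u^k\coloneqq(u^k-u^{k-1})/\tau$. Let $f^k$ and $\theta_\flat^k$ be the means of $f$ and $\theta_\flat$ over $(t_{k-1},t_k)$. Starting from $(y^0,v^0,\theta^0)\coloneqq(y_0,y_0',\theta_0)$, we construct triples $(y^k,v^k,\theta^k)$, for which we write
\begin{gather*}
F^k\coloneqq\nabla y^k,\qquad m^k\coloneqq DH(\Delta y^k),\qquad w^k\coloneqq\Win(F^k,\theta^k),\\
b^k\coloneqq\frac\rho2|v^k|^2+H(\Delta y^k),\qquad e^k\coloneqq b^k+\Wel(F^k)+w^k,\qquad E^k\coloneqq\int_\Omega e^k\di x .
\end{gather*}
In this subsection we describe one step. We assume that $(y^{k-1},v^{k-1},\theta^{k-1})\in\Y\times L^2\times L^1_+$ is given with $E^{k-1}<\infty$. By Lemma~\ref{lem:sub}, $F^{k-1}$ takes its values in a compact subset of $GL^+(d)$.

\smallskip\noindent\textbf{Mechanical step:} Let $v^k$ minimize
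\begin{equation}\label{mech-min}
\int_\Omega\frac\rho{2\tau}|v-v^{k-1}|^2+\frac1\tau H(\Delta y^{k-1}+\tau\Delta v)+R(F^{k-1},\nabla v,\theta^{k-1})+\partial_FW(F^{k-1},\theta^{k-1}):\nabla v-f^k\cdot v\di x
\end{equation}
among all $v\in X$, and set $y^k\coloneqq y^{k-1}+\tau v^k$. No constraint is put on $\det\nabla y^k$. The discrete stress and the \emph{numerical dissipation} are
\begin{align}
\sigma^k&\coloneqq\partial_FW(F^{k-1},\theta^{k-1})+\partial_{\dot F}R(F^{k-1},\nabla v^k,\theta^{k-1})\in L^2,\notag\\
\mu^k&\coloneqq\rho\,v^k\cdot\dd v^k+m^k\cdot\Delta v^k-\dd b^k\in L^1.\label{mu}
\end{align}
Since $b^k$ is a convex function of $(v^k,\Delta y^k)$ with gradient $(\rho v^k,m^k)$, and $\Delta v^k=\dd\Delta y^k$, we have $\mu^k\ge0$ a.e.\ in $\Omega$.

\begin{proposition}[The mechanical step]\label{prop:mech}
The functional \eqref{mech-min} has a minimizer $v^k\in X$, and
\begin{equation}\label{EL}
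\int_\Omega(\rho\,\dd v^k-f^k)\cdot z+\sigma^k:\nabla z+m^k\cdot\Delta z\di x=0\qquad\text{for all }z\in X .
\end{equation}
Moreover, $m^k$ and $\Delta y^k$ belong to $H^1_0$, and
\begin{equation}\label{EL2}
\int_\Omega\nabla m^k:\nabla z\di x=\int_\Omega(\rho\,\dd v^k-f^k)\cdot z+\sigma^k:\nabla z\di x\qquad\text{for all }z\in H^1_0 .
\end{equation}
Finally, for all $\varphi\in C^\infty(\overline\Omega)$,
\begin{equation}\label{mech-bal}
\int_\Omega\big(\dd b^k+\mu^k+\sigma^k:\nabla v^k\big)\varphi\di x+J^k(\varphi)=\int_\Omega f^k\cdot v^k\varphi\di x,
\end{equation}
where $J^k(\varphi)\coloneqq\int_\Omega(\sigma^k-2\nabla m^k):(v^k\otimes\nabla\varphi)-m^k\cdot v^k\,\Delta\varphi\di x$.
\end{proposition}

\begin{proof}
The functional is convex and $C^1$ on $X$, and it is coercive by \ref{F1}. Hence it has a minimizer, and \eqref{EL} is its Euler--Lagrange equation.

By the Riesz theorem, there is $\tilde m\in H^1_0$ which satisfies \eqref{EL2} in place of $m^k$. An integration by parts and \eqref{EL} give $\int_\Omega(\tilde m-m^k)\cdot\Delta z\di x=0$ for all $z\in X$. Since $\Delta X=L^p$, we get $m^k=\tilde m$. As $(DH)^{-1}$ is Lipschitz and vanishes at $0$, also $\Delta y^k=(DH)^{-1}(m^k)\in H^1_0$.

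To obtain \eqref{mech-bal}, we take $z=\varphi v^k\in X$ in \eqref{EL}. We use \eqref{mu}, the formula $\Delta z=\varphi\Delta v^k+2\nabla v^k\nabla\varphi+v^k\Delta\varphi$, and
\[
\int_\Omega m^k\cdot(\nabla v^k\nabla\varphi)\di x=-\int_\Omega\nabla m^k:(v^k\otimes\nabla\varphi)+m^k\cdot v^k\,\Delta\varphi\di x .\qedhere
\]
\end{proof}

\noindent\textbf{Thermal step:} The heat source is the sum of viscous, adiabatic, and numerical heating,
\begin{equation}\label{source}
h^k\coloneqq\xi(F^{k-1},\nabla v^k,\theta^{k-1})+\partial_F\Wc(F^{k-1},\theta^{k-1}):\nabla v^k+\mu^k\in L^1 .
\end{equation}
The step is performed under the conditions
\begin{equation}\label{cond}
y^k\in\Y\qquad\text{and}\qquad w^{k-1}+\tau h^k\ge0,
\end{equation}
which will be verified in Proposition~\ref{prop:discrete}. In order to work in $H^1$, we truncate the datum. We define $\tilde h^k$ by $w^{k-1}+\tau\tilde h^k=\min\{w^{k-1}+\tau h^k,\ell_k\}$, where the number $\ell_k>0$ is so large that
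\begin{equation}\label{trunc}
\|\tilde h^k-h^k\|_1\le\tau .
\end{equation}
Then we let $\theta^k$ minimize, among all $\theta\in H^1(\Omega)$,
\begin{equation}\label{heat-min}
\int_\Omega\Big(\int_0^{|\theta|}\Win(F^k,s)\di s-(w^{k-1}+\tau\tilde h^k)\,\theta+\frac\tau2\K(F^{k-1},\theta^{k-1})\nabla\theta\cdot\nabla\theta\Big)\di x+\frac{\tau\kappa}2\int_{\partial\Omega}(\theta-\theta_\flat^k)^2\dS .
\end{equation}

\begin{proposition}[The thermal step and the local energy balance]\label{prop:heat}
If \eqref{cond} holds, then \eqref{heat-min} has a minimizer $\theta^k\in H^1_+$, and
\begin{equation}\label{EL-heat}
\int_\Omega\dd w^k\,\varphi\di x+A^k(\varphi)=\int_\Omega\tilde h^k\varphi\di x\qquad\text{for all }\varphi\in H^1\cap L^\infty,
\end{equation}
where $A^k(\varphi)\coloneqq\int_\Omega\K(F^{k-1},\theta^{k-1})\nabla\theta^k\cdot\nabla\varphi\di x+\kappa\int_{\partial\Omega}(\theta^k-\theta^k_\flat)\varphi\dS$. If in addition $\M(y^k)<\infty$, then
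\begin{equation}\label{total}
\int_\Omega\dd e^k\,\varphi\di x+A^k(\varphi)+J^k(\varphi)=\int_\Omega(f^k\cdot v^k+r^k)\,\varphi\di x\qquad\text{for all }\varphi\in C^\infty(\overline\Omega),
\end{equation}
with the remainder
\[
r^k\coloneqq\frac{\Wel(F^k)-\Wel(F^{k-1})}\tau-\partial_F\Wel(F^{k-1}):\nabla v^k+\tilde h^k-h^k .
\]
\end{proposition}

\begin{proof}
By \eqref{Win}, the functional is convex, $C^1$, and coercive on $H^1$. As $w^{k-1}+\tau\tilde h^k\ge0$ and $\theta^k_\flat\ge0$, it does not increase when $\theta$ is replaced by $|\theta|$. Hence there is a nonnegative minimizer, and its Euler--Lagrange equation gives \eqref{EL-heat}. By \eqref{source},
\[
\mu^k+\sigma^k:\nabla v^k=h^k+\partial_F\Wel(F^{k-1}):\nabla v^k .
\]
Therefore \eqref{total} is the sum of \eqref{mech-bal} and \eqref{EL-heat}.
\end{proof}

\subsection{Existence of time-discrete solutions}
We fix the energy level
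\[
M\coloneqq2\Big(E^0+\frac1\rho\|f\|^2_{L^1(I;L^2)}+\kappa\|\theta_\flat\|_{L^1(I\times\partial\Omega)}+1\Big)
\]
and the set $G\coloneqq G_M$ of Lemma~\ref{lem:sub}. From now on, the constants $c,C>0$ may depend on the data, and hence on $M$, but not on $\tau$ or on the number of steps performed. For a sequence $(u^k)$ we define the step functions $\ov u\coloneqq u^k$ and $\un u\coloneqq u^{k-1}$ on $(t_{k-1},t_k]$.

\begin{proposition}[Time-discrete solutions]\label{prop:discrete}
For all sufficiently small $\tau$, the scheme can be carried out for $k=1,\dots,N$. For $k=0,\dots,N$ we have $E^k\le M$ and $F^k\in G$ in $\Omega$. Furthermore,
\begin{gather}
\|\ov y\|_{L^\infty(I;W^{2,p})}+\|\ov v\|_{L^\infty(I;L^2)}+\|\ov\theta\|_{L^\infty(I;L^1)}\le C,\label{bd-energy}\\
\|\ov v\|_{L^2(I;H^1)}+\|\ov\sigma\|_{L^2(Q)}+\sum_{k=1}^N\tau\|\tilde h^k\|_1\le C,\qquad\|\ov r\|_{L^1(Q)}\le C\tau .\label{bd-diss}
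\end{gather}
\end{proposition}

\begin{proof}
Let $1\le n\le N$, and suppose that the triples with indices $k\le n-1$ have been constructed and satisfy $E^k\le M$. This is true for $n=1$. All terms in $e^k$ are nonnegative, so Lemma~\ref{lem:sub} applies to $y^0,\dots,y^{n-1}$. Proposition~\ref{prop:mech} provides $v^n$ and $y^n$. We show that \eqref{cond} holds for $k=n$ and that $E^n\le M$.

\emph{Step 1 (Dissipation).} Let $1\le k\le n$. We take $\varphi=1$ in \eqref{mech-bal}. Using \eqref{korn} and the boundedness of $\partial_FW$ on $G\times\R_+$, we find
\[
\int_\Omega\dd b^k+\mu^k\di x+c_M\|v^k\|_{H^1}^2\le C(1+\|f^k\|_2)\|v^k\|_{H^1}\le\frac{c_M}2\|v^k\|^2_{H^1}+C(1+\|f^k\|_2^2).
\]
We multiply by $\tau$ and sum. Since $\mu^k\ge0$ and $|h^k|\le\mu^k+C(1+|\nabla v^k|^2)$, this yields
\begin{equation}\label{step1}
\max_{0\le k\le n}\int_\Omega b^k\di x+\sum_{k=1}^n\tau\big(\|v^k\|^2_{H^1}+\|h^k\|_1\big)\le C .
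\end{equation}

\emph{Step 2 (Small increments and positivity).} Fix $\eta>0$ such that the closed $\eta$-neighborhood $G'$ of $G$ lies in $GL^+(d)$ and $C_G\eta\le C_0^{-1}$, with $C_G$ from \eqref{cpl}. By \eqref{step1} and \ref{F1}, the increments $y^k-y^{k-1}=\tau v^k$ are bounded by $C$ in $W^{2,p}$ and by $C\tau$ in $L^2$. Ehrling's lemma for $W^{2,p}\subset C^1(\overline\Omega)\subset L^2$ gives $\|F^k-F^{k-1}\|_\infty\le\eta/2+C\tau$. Thus, for $\tau$ below a threshold which does not depend on $n$,
\begin{equation}\label{incr}
\|F^k-F^{k-1}\|_\infty\le\eta\qquad\text{for }1\le k\le n .
\end{equation}
In particular $F^n\in G'$, so that $y^n\in\Y$ and $\M(y^n)<\infty$. As $\xi\ge0$ and $\mu^n\ge0$, \eqref{Win} and \eqref{cpl} show that
\[
w^{n-1}+\tau h^n\ge w^{n-1}+\partial_F\Wc(F^{n-1},\theta^{n-1}):(F^n-F^{n-1})\ge(C_0^{-1}-C_G\eta)\,\theta^{n-1}\ge0 .
\]
Hence \eqref{cond} holds, and Proposition~\ref{prop:heat} provides $\theta^n$.

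\emph{Step 3 (Total energy).} By \eqref{incr}, the segment from $F^{k-1}(x)$ to $F^k(x)$ lies in $G'$, where $\partial^2_{FF}\Wel$ is bounded. Taylor's formula gives $|r^k|\le C\tau|\nabla v^k|^2+|\tilde h^k-h^k|$. By \eqref{step1} and \eqref{trunc},
\begin{equation}\label{rem}
\sum_{k=1}^n\tau\|r^k\|_1\le C\tau .
\end{equation}
Let $E^*\coloneqq\max_{0\le k\le n}E^k<\infty$. We sum \eqref{total} with $\varphi=1$ up to an index at which the maximum is attained. As $\theta^k\ge0$ and $\|v^k\|_2^2\le2E^*/\rho$, Young's inequality gives
\[
E^*\le E^0+\|f\|_{L^1(I;L^2)}\sqrt{2E^*/\rho}+\kappa\|\theta_\flat\|_{L^1(I\times\partial\Omega)}+C\tau\le\frac{E^*}2+\frac M2-1+C\tau .
\]
If $C\tau\le1$, then $E^n\le M$, and the induction is complete.

The bound \eqref{bd-energy} follows from $E^k\le M$, \ref{F1}, and \eqref{Win}. The bounds \eqref{bd-diss} follow from \eqref{step1} and \eqref{rem} with $n=N$, together with \eqref{trunc} and $|\sigma^k|\le C(1+|\nabla v^k|)$.
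\end{proof}

\subsection{Regularity and a priori bounds}

\begin{lemma}[Third derivatives of the deformation]\label{lem:third}
It holds that
\begin{equation}\label{bd-third}
\big\|a(|\Delta\ov y|)^{1/2}\,\nabla\Delta\ov y\big\|_{L^2(Q)}+\|\ov y\|_{L^2(I;H^3)}+\|\ov m\|_{L^2(I;W^{1,p'}_0)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge1$, $u\coloneqq\Delta y^k\in H^1_0$, and $a^k\coloneqq a(|u|)\ge2$. The function $a$ is locally Lipschitz, and $0\le sa'(s)\le(p-2)a(s)$ away from its single kink. Differentiating $m^k=a(|u|)u$ along almost every line gives $\partial_jm^k=a^k\partial_ju+a'(|u|)\,(\partial_j|u|)\,u$, where the last term is zero wherever $\partial_j|u|=0$. As $u\cdot\partial_ju=|u|\,\partial_j|u|$, we obtain
\begin{equation}\label{pointwise}
\nabla m^k:\nabla\Delta y^k\ge a^k|\nabla\Delta y^k|^2,\qquad|\nabla m^k|\le(p-1)\,a^k|\nabla\Delta y^k| .
\end{equation}
We take $z=\Delta y^k$ in \eqref{EL2} and absorb $\sigma^k:\nabla\Delta y^k$ by Young's inequality. After summation,
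\[
\frac12\sum_{k=1}^N\tau\int_\Omega a^k|\nabla\Delta y^k|^2\di x\le\|\ov\sigma\|^2_{L^2(Q)}+\|f\|_{L^2(Q)}\|\Delta\ov y\|_{L^2(Q)}+\rho\sum_{k=1}^N\int_\Omega(v^k-v^{k-1})\cdot\Delta y^k\di x .
\]
Summing by parts in time and integrating by parts in space, we see that the last sum equals
\[
\int_\Omega v^N\cdot\Delta y^N-v^0\cdot\Delta y^1\di x+\sum_{k=2}^N\tau\int_\Omega\nabla v^{k-1}:\nabla v^k\di x .
\]
All these terms are bounded by \eqref{bd-energy} and \eqref{bd-diss}. This proves the first bound in \eqref{bd-third}, and the second follows from \ref{F1}. The third follows from the first, since \eqref{pointwise}, H\"older's inequality, and \eqref{bd-energy} give
\[
\|\nabla m^k\|_{p'}\le C\,\|(a^k)^{1/2}\|_{2p/(p-2)}\,\|(a^k)^{1/2}\nabla\Delta y^k\|_2\le C\,\|(a^k)^{1/2}\nabla\Delta y^k\|_2 .\qedhere
\]
\end{proof}

The next estimate is of Boccardo--Gallou\"et type. Any exponent larger than one is enough for us, so we make no attempt to optimize it.

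\begin{lemma}[Temperature gradient]\label{lem:temp}
The functions $\ov\theta$ and $\ov w$ are bounded in $L^{9/8}(I;W^{1,9/8})$.
\end{lemma}

\begin{proof}
For $k\ge1$ we have $w^k\in H^1$, and there is a function $\gamma^k$ with values in $[C_0^{-1},C_0]$ such that
\begin{equation}\label{gradw}
|\nabla w^k-\gamma^k\nabla\theta^k|\le C_G|\nabla^2y^k|\qquad\text{a.e.\ in }\Omega .
\end{equation}
Indeed, apply the chain rule to $\Win(F^k,\theta^k+\lambda)$ and let $\lambda\downarrow0$. By \eqref{Win} and \eqref{cpl}, this gives $w^k\in H^1$, and \eqref{gradw} on $\{\theta^k>0\}$ with $\gamma^k=\partial_\theta\Win(F^k,\theta^k)$. On $\{\theta^k=0\}=\{w^k=0\}$, both $\nabla w^k$ and $\nabla\theta^k$ vanish a.e.

We test \eqref{EL-heat} with $\chi(w^k)$, where $\chi(s)\coloneqq1-(1+s)^{-1/6}\in[0,1]$. The primitive $\Phi(s)\coloneqq\int_0^s\chi$ is convex, and $0\le\Phi(s)\le s$. In particular $\chi(w^k)\,\dd w^k\ge\dd\Phi(w^k)$. Summation, $\theta^k\ge0$, and \eqref{bd-diss} yield
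\[
\sum_{k=1}^N\tau\int_\Omega\chi'(w^k)\,\K(F^{k-1},\theta^{k-1})\nabla\theta^k\cdot\nabla w^k\di x\le\|w^0\|_1+\kappa\|\theta_\flat\|_{L^1(I\times\partial\Omega)}+\sum_{k=1}^N\tau\|\tilde h^k\|_1\le C .
\]
By \eqref{gradw} we have $\K(F^{k-1},\theta^{k-1})\nabla\theta^k\cdot\nabla w^k\ge c|\nabla\theta^k|^2-C|\nabla^2y^k|^2$, and by \eqref{Win} we have $c(1+\theta^k)^{-7/6}\le\chi'(w^k)\le1$. With $\Theta\coloneqq1+\ov\theta$ and \eqref{bd-energy}, we infer that $\Theta^{-7/12}\nabla\Theta$ is bounded in $L^2(Q)$.

As $\Theta$ is bounded in $L^\infty(I;L^1)$, it follows that $\Theta^{5/12}$ is bounded in $L^2(I;H^1)\subset L^2(I;L^6)$. Two applications of H\"older's inequality now give
\[
\intQ\Theta^{3/2}\di x\di t\le\int_I\|\Theta^{5/12}\|_6^2\,\|\Theta\|_1^{2/3}\di t\le C,\qquad\|\nabla\Theta\|_{L^{9/8}(Q)}\le\|\Theta\|_{L^{3/2}(Q)}^{7/12}\,\|\Theta^{-7/12}\nabla\Theta\|_{L^2(Q)}\le C .
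\]
The bound on $\ov w$ follows from \eqref{Win} and \eqref{gradw}.
\end{proof}

\section{Vanishing time step: Proof of Theorem \ref{thm:main}}\label{sec:limit}

\begin{lemma}[Compactness]\label{lem:comp}
There are $y\in L^\infty(I;\Y)\cap H^1(I;H^1)$ with $y(0)=y_0$ and $\theta\in L^{9/8}(I;W^{1,9/8}_+)$ such that \eqref{reg} holds and, along a subsequence $\tau\to0$ and in the notation \eqref{sme},
\begin{subequations}\label{conv}
\begin{gather}
\ov v\to\partial_ty\ \text{ in }L^2(I;L^p),\qquad\ov e\to e\ \text{ in }L^1(Q),\label{conv-a}\\
\ov\sigma\weakly\sigma\ \text{ in }L^2(Q),\qquad\ov m\weakly m\ \text{ in }L^2(I;W^{1,p'}_0),\label{conv-b}\\
\ov\theta\weakly\theta\ \text{ in }L^{9/8}(I;W^{1,9/8}),\qquad\K(\un F,\un\theta)\nabla\ov\theta\weakly\K(\nabla y,\theta)\nabla\theta\ \text{ in }L^{9/8}(Q).\label{conv-c}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
\emph{Step 1 (Strong convergence).} We use $\dd y^k=v^k$, the equations \eqref{EL} and \eqref{EL-heat}, the embedding $W^{1,9}_0\subset L^\infty$, and the bounds of Section~\ref{sec:scheme}. They give
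\[
\sum_{k=1}^N\tau\Big(\|\dd y^k\|_2+\|\dd v^k\|_{X^*}+\|\dd w^k\|_{(W^{1,9}_0)^*}\Big)\le C .
\]
We apply \ref{F2} to the triples $H^3\subset W^{2,p}\subset L^2$, $\ H^1\subset L^p\subset X^*$, and $W^{1,9/8}\subset L^1\subset(W_0^{1,9})^*$. Along a subsequence,
\[
\ov y\to y\ \text{ in }L^2(I;W^{2,p}),\qquad\ov v\to v\ \text{ in }L^2(I;L^p),\qquad\ov w\to w\ \text{ in }L^1(Q),
\]
and $\ov F\to\nabla y$, $\ov w\to w$ a.e.\ in $Q$. By Proposition~\ref{prop:discrete}, $\nabla y$ takes its values in $G$, $y\in L^\infty(I;\Y)$, $\Delta\ov y\to\Delta y$ in $L^p(Q)$, and $\ov v\weakly v$ in $L^2(I;H^1)$. Since $\|\ov y(t)-y_0-\int_0^t\ov v\di s\|_2\le C\tau$, we have $y(t)=y_0+\int_0^tv\di s$. Hence $y\in H^1(I;H^1)$, $y(0)=y_0$, and $v=\partial_ty$.

By \eqref{Win}, the relation $\Win(\nabla y,\theta)=w$ defines a function $\theta\in L^1_+(Q)$, and
\[
C_0^{-1}|\ov\theta-\theta|\le|\ov w-\Win(\ov F,\theta)|\le|\ov w-w|+|\Win(\nabla y,\theta)-\Win(\ov F,\theta)| .
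\]
By dominated convergence, $\ov\theta\to\theta$ in $L^1(Q)$. Translations in time are continuous in $L^1$, so also $(\un F,\un\theta)\to(\nabla y,\theta)$ in $L^1(Q)$ and, for a further subsequence, a.e.

\emph{Step 2 (Nonlinear terms).} Step 1 and the growth of $H$ and $DH$ give \eqref{conv-a} and $\ov m\to m$ in $L^{p'}(Q)$. The weak convergence of $\ov m$ and $\ov\theta$ then follows from Lemmas~\ref{lem:third} and~\ref{lem:temp}. The functions $\partial_FW(\un F,\un\theta)$ and $\K(\un F,\un\theta)$, and the coefficients of the linear map $\partial_{\dot F}R(\un F,\cdot,\un\theta)$, are uniformly bounded and converge a.e. Together with the weak convergence of $\nabla\ov v$ and $\nabla\ov\theta$, this proves the remaining assertions in \eqref{conv}.

\emph{Step 3 (Regularity).} By \eqref{bd-third}, $\ov y\weakly y$ in $L^2(I;H^3)$. The weight $(1+|\Delta\ov y|)^{(p-2)/2}$ converges strongly in $L^2(Q)$, so its product with $\nabla\Delta\ov y$ converges weakly in $L^1(Q)$ to $(1+|\Delta y|)^{(p-2)/2}\nabla\Delta y$. This product is bounded in $L^2(Q)$ by \eqref{bd-third}, hence the limit lies in $L^2(Q)$. Together with \eqref{conv-b}, this proves \eqref{reg}.
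\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to verify \eqref{weak-mech} and \eqref{weak-heat} for the pair $(y,\theta)$ of Lemma~\ref{lem:comp}. For $u^0,\dots,u^N\in L^1$ and a smooth function $\psi$ with $\psi(T)=0$, summation by parts gives
\begin{equation}\label{sbp}
\sum_{k=1}^N\tau\int_\Omega\dd u^k\,\psi(t_{k-1})\di x=-\intQ\ov u\,\partial_t\psi\di x\di t-\int_\Omega u^0\,\psi(0)\di x .
\end{equation}
The step function $\un\psi$ with values $\psi(t_{k-1})$ converges uniformly to $\psi$, along with its spatial derivatives. The piecewise means $\ov f$ and $\overline\theta_{\flat,\tau}$ converge to $f$ in $L^2(Q)$ and to $\theta_\flat$ in $L^1(I\times\partial\Omega)$, respectively. Let $z$ and $\varphi$ be as in Definition~\ref{def:weak}.

\emph{The mechanical equation.} We test \eqref{EL} with $z(t_{k-1})$, multiply by $\tau$, and sum. By \eqref{sbp},
\[
\intQ\ov\sigma:\nabla\un z+\ov m\cdot\Delta\un z-\rho\,\ov v\cdot\partial_tz\di x\di t=\intQ\ov f\cdot\un z\di x\di t+\rho\int_\Omega y_0'\cdot z(0)\di x .
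\]
By \eqref{conv-a} and \eqref{conv-b}, this converges to \eqref{weak-mech}.

\emph{The heat-transfer equation.} In the same way, \eqref{total} with the test functions $\varphi(t_{k-1})$ gives
\begin{align*}
&\intQ\K(\un F,\un\theta)\nabla\ov\theta\cdot\nabla\un\varphi-\ov e\,\partial_t\varphi\di x\di t+\kappa\int_I\int_{\partial\Omega}(\ov\theta-\overline\theta_{\flat,\tau})\,\un\varphi\dS\di t\\
&\quad+\intQ(\ov\sigma-2\nabla\ov m):(\ov v\otimes\nabla\un\varphi)-\ov m\cdot\ov v\,\Delta\un\varphi\di x\di t\\
&\qquad=\intQ(\ov f\cdot\ov v+\ov r)\,\un\varphi\di x\di t+\int_\Omega e_0\,\varphi(0)\di x .
\end{align*}
The first line converges by \eqref{conv-a}, \eqref{conv-c}, and the weak continuity of the trace operator. In the second line, $\ov\sigma$, $\nabla\ov m$, and $\ov m$ converge weakly in $L^2(I;L^{p'})$, while $\ov v$ converges strongly in the dual space $L^2(I;L^p)$. In the third line, $\ov f\cdot\ov v\to f\cdot\partial_ty$ in $L^1(Q)$, and $\ov r\to0$ in $L^1(Q)$ by \eqref{bd-diss}. The limit is \eqref{weak-heat}.
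\end{proof}

\appendix

\section{The exponent in the regularity statement}\label{app}

We justify the last claim of Remark~\ref{rem:comparison}.

\begin{lemma}
Let $y\in L^\infty(I;\Y)\cap H^1(I;H^1)$ satisfy $(1+|\Delta y|)^{(p-2)/2}|\nabla\Delta y|^2\in L^2(Q)$. Then $y(0)\in H^{11/5}(\Omega;\R^d)$.
\end{lemma}

\begin{proof}
We have $\nabla\Delta y\in L^4(Q)$, and so $y\in L^4(I;H^3)$ by \ref{F1}. Let $y_j$ be the mean of $y$ over $(0,2^{-j}T)$, $j\ge1$. H\"older's inequality gives $\|y_j\|_{H^3}\le C2^{j/4}$ and $\|y_j-y(0)\|_{H^1}\le C2^{-j/2}$. By interpolation,
\[
\|y_{j+1}-y_j\|_{H^{11/5}}\le C\,\|y_{j+1}-y_j\|_{H^3}^{3/5}\,\|y_{j+1}-y_j\|_{H^1}^{2/5}\le C\,2^{-j/20}.
\]
Thus $(y_j)$ converges in $H^{11/5}$, and its limit is $y(0)$.
\end{proof}

If $u\in C^2_c(\Omega;\R^d)\setminus H^{11/5}$ is small in $C^1$, then $y_0=\id+u$ belongs to $\Y$ and has finite energy. By the lemma, no solution with $y(0)=y_0$ has the regularity with the additional square.

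\end{document}
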